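# A short proof of scattering below the ground state for a focusing log energy-supercritical Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Roy's scattering theorem for radial solutions of $i\partial_tu+\Delta u=-|u|^{4/(n-2)}u\log^\gamma(2+|u|^2)$, $n=3,4,5$. The proof includes the local theory and quotes only standard linear estimates and classical inequalities. It also gives a stronger result: the admissible size of $\gamma$ is polynomial, rather than exponentially small, in the energy gap to the ground state.

## 1. Introduction

Let $n\in\{3,4,5\}$, $p=\frac4{n-2}$, $2^*=p+2$ and $q=\frac{2(n+2)}{n-2}$. We study
$$
i\partial_tu+\Delta u=-F(u),\qquad F(z)=g(|z|)\,|z|^pz,\qquad g(r)=\log^\gamma(2+r^2). \tag{1}
$$
The data lie in $\tilde H^k=\dot H^1\cap\dot H^k(\mathbb R^n)$, normed by $\|\nabla f\|_2+\||\nabla|^kf\|_2$. Put
$$
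E_{cr}(f)=\tfrac12\|\nabla f\|_2^2-\tfrac1{2^*}\|f\|_{2^*}^{2^*},\qquad W(x)=\Big(1+\tfrac{|x|^2}{n(n-2)}\Big)^{-\frac{n-2}2}.
$$
We assume that, for some $\delta>0$,
$$
E_{cr}(u_0)<(1-\delta)E_{cr}(W),\qquad \|u_0\|_{2^*}<\|W\|_{2^*}. \tag{2}
$$
This forces $\delta<1$ (see §2.1). Throughout, $s=\min(k,2)$.

### Known results

For $\gamma=0$, Kenig and Merle [KM] proved that radial data satisfying (2) scatter. Duyckaerts and Merle [DM] showed that the optimal spacetime bound diverges logarithmically as $\delta\to0$. For nonradial data see [KV, Do] and the preprint [X]. These works rest on concentration compactness, and we use none of them.

Bourgain [B] and Tao [T1] obtained explicit spacetime bounds for the radial defocusing critical equation. Roy extended their method to loglog-supercritical defocusing equations [R1, R2], and then to (1).

**Theorem A** (Roy [R3]). *Let $k>1$, with $k<4/3$ if $n=5$, and let $u_0\in\tilde H^k$ be radial and satisfy (2). There is a large constant $\bar C$ such that, if $\gamma>0$ and*
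$$
\left(\frac{\log(B\|u_0\|_{\tilde H^k})}{s-1}\right)^{\gamma}\le1+\frac\delta{\bar C},\qquad B=\bar C^{\bar C^{\bar C^{\delta^{-1/2}}}}, \tag{3}
$$
*then the solution of (1) is global and scatters in $\tilde H^k$.*

Roy works under the standing assumption $\|u_0\|_{\tilde H^k}\gtrsim1$. To my knowledge, his is the only proof of Theorem A in the literature.

### The result

**Theorem 1.** *There is $C_*=C_*(n)\ge3$ with the following property. Let $k>1$, with $k\le2$ if $n=5$, and let $u_0\in\tilde H^k$ be radial and satisfy (2). Suppose that $\gamma\ge0$ and*
$$
\gamma\left[\Big(\frac2\delta\Big)^{C_*}+\log\frac{\log(3+\|u_0\|_{\tilde H^s})}{s-1}\right]\le\frac\delta{C_*}. \tag{4}
$$
*Then (1) has a unique solution $u\in C(\mathbb R;\tilde H^k)$ with $u(0)=u_0$. It satisfies $\nabla u,|\nabla|^ku\in L^{2(n+2)/n}_{t,x}$, and there are $u_{0,\pm}\in\tilde H^k$ such that*
$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_{0,\pm}\|_{\tilde H^k}=0.
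$$

**Theorem 1 implies Theorem A.** For $u_0\ne0$ take any $\bar C\ge\max(4^{C_*},\|u_0\|_{\tilde H^k}^{-1})$. Under Roy's standing assumption, $\bar C$ can thus be chosen independently of $k$, $\delta$ and $u_0$. Condition (3) gives $\gamma L\le\delta/\bar C$, where
$$
L=\log\frac{\log(B\|u_0\|_{\tilde H^k})}{s-1}.
$$
Since $B\|u_0\|_{\tilde H^k}\ge3+\|u_0\|_{\tilde H^s}$, the second term in the bracket in (4) is at most $L$. Since $B\|u_0\|_{\tilde H^k}\ge B^{1/2}$ and $4^x\ge2x^2$ for $x\ge0$, we also have $L\ge\bar C^{\delta^{-1/2}}\ge(2/\delta)^{C_*}$. So the left side of (4) is at most $2\delta/\bar C\le\delta/C_*$. ∎

### What is new

We keep two ideas from earlier work. One is the outer bootstrap on the $\tilde H^s$ norm [T2, R1, R3]. The other is Tao's observation that the distant past contributes a regular term to Duhamel's formula, which forces mass to concentrate [T1]. The rest is simplified as follows.

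1. **No interval combinatorics.** The proofs in [B, T1, R3] use Bourgain's algorithm to select a lacunary family of intervals, and then build almost disjoint annuli. We use a time scale $\tau(t)$ that is 1-Lipschitz by definition, and apply Hardy's inequality at a minimum of $\tau$. Here $\tau^{-1/2}$ is an analogue of the frequency scale of the almost periodic solutions in [KV], but it requires no compactness.
2. **No Jensen-type inequalities.** One pointwise inequality, (11), controls the logarithm in the Strichartz, energy and virial estimates at once.
3. **No fractional chain or Leibniz rules.** We propagate the $\tilde H^s$ norm by comparing $u$ with its translates in $\dot H^1$, in the spirit of the Besov approach of [CW]. The constants are automatically uniform as $s\to1$.
4. **A hole-filling virial estimate.** A one-step recursion, as in Widman [W], replaces the summation over scales. This yields the polynomial dependence on $\delta$ in (4).

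## 2. Tools and local theory

Constants depend only on $n$ unless stated otherwise. By (4) we may assume $\gamma\le1/3$. We write $d_hf=f(\cdot+h)-f$. Let $\varphi_\rho\ge0$ be a standard mollifier supported in $|x|\le\rho$. Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is smooth, radially nonincreasing, equal to $1$ on $|x|\le1$ and equal to $0$ on $|x|\ge2$.

### 2.1. Standard facts

On $I\times\mathbb R^n$ define
$$
S=L^q_{t,x},\qquad Y=S+L^\infty_tL^{2^*}_x,\qquad Z=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x,\qquad N=L^2_tL_x^{\frac{2n}{n+2}}.
$$
The $Z$ norm controls $L^a_tL^b_x$ whenever $\frac2a+\frac nb=\frac n2$ and $a\ge2$. Hence $\|w\|_S\lesssim\|\nabla w\|_Z$ by Sobolev embedding. The dispersive and Strichartz estimates [KT] read
$$
\|e^{it\Delta}f\|_q\lesssim|t|^{-1-2/q}\|f\|_{q'},\qquad \|w\|_{Z}\lesssim\|w(t_0)\|_2+\|(i\partial_t+\Delta)w\|_{N}\quad(t_0\in I). \tag{5}
$$

Let $D=\|\nabla W\|_2^2=\|W\|_{2^*}^{2^*}$, so that $E_{cr}(W)=D/n$. The sharp Sobolev inequality [A, Ta] is
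$$
\|f\|_{2^*}^{2^*}\le y\,(y/D)^{p/2},\qquad y=\|\nabla f\|_2^2. \tag{6}
$$
In particular, $y\le D$ implies $y\le nE_{cr}(f)$. Assumption (2) gives $\|\nabla u_0\|_2^2<2D(\frac1n+\frac1{2^*})=D$. Hence $E_{cr}(u_0)\ge0$ and $\delta<1$.

For radial $f\in\dot H^1$ and $R\ge0$,
$$
\int_{|x|>R}\frac{|f|^2}{|x|^2}\lesssim\int_{|x|>R}|\nabla f|^2,\qquad |f(x)|\lesssim|x|^{-\frac{n-2}2}\|\nabla f\|_2. \tag{7}
$$
The first is Hardy's inequality; in its usual proof the boundary term at $|x|=R$ has the favourable sign. The second is the radial Sobolev inequality.

Finally, for $0<\alpha<1$ and $2\le r<\infty$,
$$
\||\nabla|^\alpha f\|_r^2\le C_{\alpha,r}\int\|d_hf\|_r^2\,\frac{dh}{|h|^{n+2\alpha}}. \tag{8}
$$
This is the embedding $\dot B^\alpha_{r,2}\subset\dot W^{\alpha,r}$ [BL, Ch. 6]. For $r=2$ the two sides are proportional, by Plancherel. Consequently, *if $\|d_hf\|_2\le K\|d_hf_0\|_2$ for all $h$, then $\|f\|_{\dot H^\alpha}\le K\|f_0\|_{\dot H^\alpha}$ for $0<\alpha\le1$.* For $\alpha=1$, divide by $|h|$ and let $h\to0$.

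### 2.2. The logarithm

Put $G(r)=\log^{3\gamma}(4+r^2)$ and $z^\sharp=|z|\,G(|z|)\ge|z|$. Since $\log2\cdot\log^34>1$, we have $G(r)^{-1}\le g(r')\le G(r)^{1/3}$ for $0\le r'\le r$. Since $p-1\ge\frac13$, the map $F$ is $C^2$ on $\mathbb C=\mathbb R^2$, and
$$
|F^{(j)}(z)|\lesssim g(|z|)\,|z|^{p+1-j}\le(z^\sharp)^{p+1-j}\qquad(j=0,1,2). \tag{9}
$$
With $P(z)=\int_0^{|z|}g(r)r^{p+1}dr$, we also get
$$
\big|\bar zF(z)-|z|^{2^*}\big|+\big|2^*P(z)-|z|^{2^*}\big|\le2\,(z^\sharp-|z|)\,|z|^{p+1}. \tag{10}
$$

Let $\sigma=(s-1)/2\le\frac12$. For every $A\ge e^{1/\sigma}$,
$$
f^\sharp\le G(A)\big(\min(|f|,A)+A^{-\sigma}|f|^{1+\sigma}\big),\qquad\text{and}\qquad \big\||f|^{1+\sigma}\big\|_{2^*}\lesssim\|f\|_{\tilde H^s}^{1+\sigma}. \tag{11}
$$
Indeed, $rG'(r)/G(r)\le1/\log r\le\sigma$ for $r\ge A$, so $G(r)r^{-\sigma}$ is nonincreasing there. The second bound is the Sobolev embedding of $\dot H^a$ with $a=1+\frac{(n-2)\sigma}{2(1+\sigma)}\in[1,s]$. Its constant is uniform for $0\le\sigma\le\frac12$.

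It follows that, uniformly for $u$ in a bounded subset of $L^\infty_t\tilde H^s$,
$$
\|u^\sharp\|_{Y(I)}\to0\quad\text{as }|I|\to0,\text{ and also as }\|u\|_{S(I)}\to0. \tag{12}
$$
To see this, first take $A$ large, so that $G(A)A^{-\sigma}|u|^{1+\sigma}$ is small in $L^\infty_tL^{2^*}_x$. Then note that $\min(|u|,A)$ is at most $|u|$ and is bounded in $L^\infty_tL^q_x$.

### 2.3. Local theory

Hölder's inequality gives
$$
\big\||f_1|^{p-1}f_2\,w\big\|_N\lesssim\|f_1\|_Y^{p-1}\|f_2\|_Y\|w\|_Z. \tag{13}
$$
Indeed, split $f_1$ and $f_2$ into their two components. Each of the four resulting products lies in some $L^a_tL^b_x$ with $\frac2a+\frac nb=2$ and $a>2$, and such a function multiplies $Z$ into $N$.

Now write $\nabla F(u)-\nabla F(v)=F'(u)\nabla(u-v)+(F'(u)-F'(v))\nabla v$. From (9), (13) and $\|u-v\|_Y\lesssim\|\nabla(u-v)\|_Z$ we obtain
$$
\|\nabla F(u)-\nabla F(v)\|_N\lesssim\big(\mu^p+\mu^{p-1}\|\nabla v\|_Z\big)\|\nabla(u-v)\|_Z,\qquad\mu=\|u^\sharp\|_Y+\|v^\sharp\|_Y. \tag{14}
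$$

A *solution* is a function $u\in C(I;\tilde H^s)$ satisfying Duhamel's formula for (1).

**Lemma 2.** (a) *Let $u\in C(I;\dot H^1)$ satisfy Duhamel's formula, with $\nabla u\in Z(I)$, and let $t_0,t\in I$. If $\mu=\|u^\sharp\|_{Y(I)}$ is small enough, then*
$$
\|\nabla u\|_Z\lesssim\|\nabla u(t_0)\|_2,\qquad\|\nabla F(u)\|_N\lesssim\mu^p\|\nabla u(t_0)\|_2, \tag{15}
$$
$$
\|d_h\nabla u\|_Z\lesssim\|d_h\nabla u(t_0)\|_2,\qquad\|d_h\nabla F(u)\|_N\lesssim\mu^{p-1}\|d_h\nabla u(t_0)\|_2, \tag{16}
$$
$$
\|u(t)-e^{i(t-t_0)\Delta}u(t_0)\|_{\tilde H^s}\lesssim\mu^{p-1}\|u(t_0)\|_{\tilde H^s}. \tag{17}
$$
*The smallness threshold and the constants depend only on $n$ and an upper bound for $\|\nabla u(t_0)\|_2$.*

(b) *If $\|u_0\|_{\tilde H^s}\le M$, there is a solution on $[-T,T]$ with $\nabla u\in Z$, where $T=T(n,s,M)>0$. Solutions are unique. In particular, radial data give radial solutions.*

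*Proof.* (a) Use (5) and (14), first with $v=0$ and then with $v=u(\cdot+h)$, and absorb the nonlinear term. This gives (15) and (16). Applying (5) to the Duhamel integral and using the remark after (8) gives (17).

(b) Let $K$ be twice the Strichartz constant. Consider the set of $u\in C([-T,T];\dot H^1)$ with
$$
\|\nabla u\|_Z\le K\|\nabla u_0\|_2,\qquad\|d_h\nabla u\|_Z\le K\|d_h\nabla u_0\|_2\quad\text{for all }h.
$$
It contains $e^{it\Delta}u_0$ and is complete for the metric $\|\nabla(u-v)\|_Z$. Its elements satisfy $\|u(t)\|_{\tilde H^s}\le KM$, so by (12), $\|u^\sharp\|_Y$ is uniformly small when $T$ is small. Then (5) and (14), applied to the pairs $(u,0)$, $(u,u(\cdot+h))$ and $(u,v)$, show that the Duhamel map preserves this set and is a contraction. The fixed point is continuous in $\tilde H^s$ by (17) and (12).

If $u,v$ are solutions that agree at some time, then $F(u),F(v)\in N$ locally in time, by (9) and (11). So $u-v\in Z$, and (13) gives $\|u-v\|_Z\lesssim\|u^\sharp+v^\sharp\|_Y^p\|u-v\|_Z$. By (12), $u=v$ near that time. ∎

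### 2.4. Three identities

Solutions conserve the energy $E(u)=\frac12\|\nabla u\|_2^2-\int P(u)$. For real $\psi\in C_c^\infty$, the quantity $\mathcal V=2\int\nabla\psi\cdot\operatorname{Im}(\bar u\nabla u)$ satisfies the usual mass and virial identities
$$
\frac d{dt}\int\psi|u|^2=\mathcal V,\qquad
\mathcal V'=\int4\,\partial_{jl}\psi\operatorname{Re}(\partial_j\bar u\,\partial_lu)-\Delta^2\psi\,|u|^2-2\Delta\psi\,\big(\bar uF(u)-2P(u)\big). \tag{18}
$$
To justify these at our regularity, note that $\varphi_\rho*u$ solves (1) up to the error $\mathcal E_\rho=F(\varphi_\rho*u)-\varphi_\rho*F(u)$. By (14), $\nabla\mathcal E_\rho\to0$ in $N$ on compact time intervals. Hence $\mathcal E_\rho\to0$ in $L^2_{t,x}$ by Sobolev embedding, which suffices for (18). The error in the energy identity is $O\big(\|\nabla\mathcal E_\rho\|_N(\|\nabla u\|_Z+\|\nabla F(u)\|_N)\big)$, which also tends to $0$.

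## 3. The spacetime bound

**Proposition 3.** *There are $c_1,C_1>0$, depending only on $n$, with the following property. Let $0<\delta<1$, and let $u$ be a radial solution on $J=[t_-,t_+]$ such that, for all $t\in J$,*
$$
\|\nabla u(t)\|_2^2\le(1-\tfrac\delta2)D,\qquad\big\|u^\sharp(t)-|u(t)|\big\|_{2^*}\le c_1\delta. \tag{19}
$$
*Then $\|u\|_{S(J)}^q\le\exp\big((2/\delta)^{C_1}\big)$.*

*Proof.* We fix a small $\eta=\eta(n)$ and require $c_1\le\eta$. If $I\subset J$ and $\|u\|_{S(I)}\le\eta$, then $\|u^\sharp\|_{Y(I)}\le2\eta$. Since $p>1$, Lemma 2(a) lets us choose $\eta$ so that, for such $I$ and $t_0,t\in I$,
$$
\|u-e^{i(\cdot-t_0)\Delta}u(t_0)\|_{S(I)}\le C\eta^p\le\frac\eta{10},\qquad\|u(t)\|_{\tilde H^s}\le2\|u(t_0)\|_{\tilde H^s}. \tag{20}
$$

The free waves $u_\pm(t)=e^{i(t-t_\pm)\Delta}u(t_\pm)$ are bounded in $S(\mathbb R)$. So $J$ splits into $O(1)$ compact intervals $J_0$ on which $\|u_\pm\|_{S(J_0)}\le\eta/10$. It suffices to bound $\|u\|_{S(J_0)}$ for each of them.

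As in [B, T1], we use the local mass $m(t,R)=\|\chi_Ru(t)\|_2$. It is nondecreasing in $R$. By (18) with $\psi=\chi_R^2$ and Cauchy–Schwarz, and by Fubini and (7),
$$
|\partial_tm(t,R)|\lesssim\frac1R,\qquad\int_0^\infty\frac{m(t,R)^2}{R^2}\,\frac{dR}R\le2\int\frac{|u(t)|^2}{|x|^2}\lesssim1. \tag{21}
$$

**Step 1: concentration.** *There are $c_0,C_0>0$ such that, if $I\subset J_0$ has length $\tau$ and $\|u\|_{S(I)}=\eta$, then*
$$
m(t,C_0\sqrt\tau)\ge c_0\sqrt\tau\qquad\text{for all }t\in I. \tag{22}
$$

This is a streamlined form of the argument in [T1]. By time reversal we may assume that the right half $I'$ of $I$ satisfies $\|u\|_{S(I')}\ge\eta/2$. Put
$$
v(t)=i\int_{t_-}^{\inf I}e^{i(t-t')\Delta}F(u(t'))\,dt'.
$$
Then $u_-+v$ is the free evolution of $u(\inf I)$, so (20) gives $\|u-v\|_{S(I)}\le\eta/5$.

Let $\frac1b=\frac1{2^*}+\frac2{nq}=\frac1{q'}-\frac2n$. Interpolating between $\|d_hu\|_2\lesssim|h|$ and $\|d_hu\|_{2^*}\lesssim1$, and using (9), we get
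$$
\|d_hF(u)\|_{q'}\lesssim\|u^\sharp\|_{2^*}^p\|d_hu\|_b\lesssim|h|^{2/q}.
$$
For $t\in I'$ we have $t-t'\ge\tau/2$ in the integral defining $v$. The dispersive estimate therefore gives $\|d_hv(t)\|_q\lesssim(|h|/\tau)^{2/q}$, and hence
$$
\|v-\varphi_\rho*v\|_{S(I')}\lesssim(\rho^2/\tau)^{1/q}.
$$
By (7), $|u|^q\lesssim|x|^{-n-2}$, so $\|(1-\chi_R)u\|_{S(I')}\lesssim(\tau/R^2)^{1/q}$. The triangle inequality and Young's inequality now give, with norms taken over $I'$,
$$
\begin{aligned}
\frac\eta2&\le2\|u-v\|_S+\|v-\varphi_\rho*v\|_S+\|(1-\chi_R)u\|_S+\|\varphi_\rho*(\chi_Ru)\|_S\\
&\le\frac{2\eta}5+C\Big(\frac{\rho^2}\tau\Big)^{1/q}+C\Big(\frac\tau{R^2}\Big)^{1/q}+C\Big(\frac\tau{\rho^2}\Big)^{1/q}\rho^{-1}\sup_{t\in I}m(t,R).
\end{aligned}
$$
Fix $\rho$ to be a small multiple of $\sqrt\tau$. We obtain $c_0>0$ such that $\sup_Im(\cdot,C_0\sqrt\tau)\ge2c_0\sqrt\tau$ for all large $C_0$. By (21), $m(\cdot,C_0\sqrt\tau)$ varies by $O(\sqrt\tau/C_0)$ on $I$. Taking $C_0$ large proves (22). The constants $c_0,C_0$ do not depend on $c_1\le\eta$.

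**Step 2: concentration cannot last.** *If $c_1$ is small enough, $I\subset J$, and*
$$
\int_{|x|<\lambda}\frac{|u(t)|^2}{|x|^2}\ge\Big(\frac{c_0}{2C_0}\Big)^2\qquad\text{for all }t\in I, \tag{23}
$$
*then $|I|\le(2/\delta)^C\lambda^2$.*

For $R\ge\lambda$ and $t\in I$, put
$$
y=\int_{|x|<R}|\nabla u|^2,\qquad\Theta(t,R)=\delta+\int_{|x|>R}\Big(|\nabla u|^2+\frac{|u|^2}{|x|^2}\Big),\qquad\omega=\Theta(t,R)-\Theta(t,2R).
$$
All three are $O(1)$. Take $\psi=|x|^2\chi_R$ in (18). By (7), $|\mathcal V|\lesssim R^2$ and $|u|^{2^*}\lesssim|u|^2/|x|^2$. By (10) and (19), replacing $g$ by $1$ in (18) costs $O(c_1\delta)$. Thus
$$
\mathcal V'\ge8\Big(y-\int_{|x|<R}|u|^{2^*}\Big)-C\omega-Cc_1\delta.
$$
We have $\|\nabla(\chi_Ru)\|_2^2\le y+C\omega$. Applying (6) and Hardy's inequality to $\chi_Ru$, and using (23), we find
$$
\int_{|x|<R}|u|^{2^*}\le y\,(y/D)^{p/2}+C\omega,\qquad y+\omega\gtrsim1.
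$$
Energy outside the ball improves the coercivity inside it. Indeed, by (19) and (7),
$$
1-(y/D)^{p/2}\gtrsim D-y\ge\frac{\delta D}2+\int_{|x|>R}|\nabla u|^2\gtrsim\Theta(t,R).
$$
Since $\Theta\ge\delta$, for small $c_1$ these bounds combine to give
$$
\mathcal V'\ge c\,\Theta(t,R)-C\omega.
$$
Let $\bar\Theta(R)$ be the average of $\Theta(\cdot,R)$ over $I$. Integrating in time, we get a constant $K\ge1$ with
$$
\bar\Theta(R)\le K\big(\bar\Theta(R)-\bar\Theta(2R)\big)+KR^2/|I|.
$$
As long as $2KR^2\le\delta|I|$, this implies $\bar\Theta(2R)\le(1-\frac1{2K})\bar\Theta(R)$. But $\delta\le\bar\Theta\lesssim1$. So the inequality $2KR^2\le\delta|I|$ must fail at some $R=2^j\lambda$ with $0\le j\lesssim\log(2/\delta)$. This proves the claim.

**Step 3: the time scale.** We may assume $\|u\|_{S(J_0)}>\eta$. For $t\in J_0$ define
$$
\tau(t)=\min\big\{|I|:\ I\text{ is a closed interval},\ t\in I\subset J_0,\ \|u\|_{S(I)}\ge\eta\big\}>0.
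$$
A minimizing interval has norm exactly $\eta$, so (22) holds at time $t$ with $\tau=\tau(t)$. Enlarging that interval to contain $t'$ shows that
$$
\tau(t')\le\tau(t)+|t-t'|.
$$
Let $\tau$ attain its minimum $\tau_0$ at $t_0$. Every subinterval of $J_0$ of length at most $\tau_0$ has $S$ norm at most $\eta$. Hence
$$
\|u\|_{S(J_0)}^q\le\eta^q\big(1+|J_0|/\tau_0\big). \tag{24}
$$

Given $T\in[\tau_0,|J_0|]$, choose an interval $I\subset J_0$ of length $T$ containing $t_0$. Let $t_1$ maximize $\tau$ on $I$. By (22), condition (23) holds on $I$ with $\lambda=2C_0\sqrt{\tau(t_1)}$. Step 2 and the Lipschitz bound give
$$
\kappa T\le\tau(t_1)\le2T,\qquad\kappa=(\delta/2)^{C}.
$$
Let $R=\Lambda\sqrt{T/\kappa}$, where $\Lambda\ge2C_0$ is a large constant. Then $R\ge C_0\sqrt{\tau(t_1)}$, so (21) and (22) give
$$
m(t_0,R)\ge m(t_1,R)-\frac{CT}R\ge\Big(c_0-\frac C\Lambda\Big)\sqrt{\kappa T}\gtrsim\kappa R.
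$$
As $T$ runs over $[\tau_0,|J_0|]$, $\log R$ covers an interval of length $\frac12\log(|J_0|/\tau_0)$. The second bound in (21), at time $t_0$, therefore yields
$$
\kappa^2\log(|J_0|/\tau_0)\lesssim1.
$$
Together with (24), this proves the proposition. ∎

## 4. Global existence and scattering in $\tilde H^s$

Let $u$ be the maximal solution with data as in Theorem 1. For a large constant $C_2$ and $C_*\ge C_2$, put
$$
X=(2/\delta)^{C_2},\qquad M=e^{e^X}\big(1+\|u_0\|_{\tilde H^s}\big),\qquad A=M^{3/\sigma}.
$$
Then
$$
\log(4+A^2)\le\frac{7\log M}\sigma\le28\,e^X\,\frac{\log(3+\|u_0\|_{\tilde H^s})}{s-1}.
$$
So (4) gives $\log G(A)\lesssim\delta/C_*$, and hence $G(A)-1\lesssim\delta/C_2$.

Suppose that on a compact interval $J\ni0$ we have
$$
\|\nabla u(t)\|_2^2\le D,\qquad\|u(t)\|_{\tilde H^s}\le M. \tag{25}
$$
Both inequalities are strict at $t=0$. We show that they are strict on all of $J$ if $C_2=C_2(n)$ is large.

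By (11),
$$
\big\|u^\sharp(t)-|u(t)|\big\|_{2^*}\lesssim G(A)-1+M^{-3}M^{3/2}\lesssim\delta/C_2.
$$
By (10), it follows that $|E(u(t))-E_{cr}(u(t))|\lesssim\delta/C_2$ on $J$. Conservation of $E$, together with (6) and (2), gives
$$
\|\nabla u(t)\|_2^2\le nE_{cr}(u(t))\le(1-\delta)D+C\delta/C_2.
$$
So (19) holds, and Proposition 3 gives $\|u\|^q_{S(J)}\le\exp((2/\delta)^{C_1})$. Split $J$ into intervals on which the $S$ norm is at most $\eta$, and apply the second bound in (20) on each. This gives
$$
\|u(t)\|_{\tilde H^s}\le2^{\,1+\eta^{-q}\exp((2/\delta)^{C_1})}\|u_0\|_{\tilde H^s}\le M/2.
$$

By continuity, (25) holds on the whole lifespan. Thus $u$ is global by Lemma 2(b), and $\|u\|_{S(\mathbb R)}<\infty$. By (12), $\|u^\sharp\|_{Y([t_0,\infty))}\to0$ as $t_0\to\infty$. By (17), $e^{-it\Delta}u(t)$ is then Cauchy in $\tilde H^s$ as $t\to+\infty$. The same holds as $t\to-\infty$.

## 5. Persistence of regularity

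It remains to pass from $\tilde H^s$ to $\tilde H^k$ and to bound $|\nabla|^ku$. Constants may now depend on $u$ and $k$. By (12), $\mathbb R$ splits into finitely many intervals on which $\mu=\|u^\sharp\|_Y$ is as small as we like. We claim that, with norms over $\mathbb R$ and for integers $j\ge1$,
$$
\nabla^ju\in Z,\qquad\nabla^jF(u)\in N\qquad(j\le k), \tag{26}
$$
$$
\|d_h\nabla^ju\|_Z+\|d_h\nabla^jF(u)\|_N\lesssim\|d_h\nabla^ju_0\|_2+|h|\qquad(j<k). \tag{27}
$$
For $j=1$ both follow from (15) and (16). If $j+1\le k$, the right side of (27) is $O(|h|)$, which gives (26) for $j+1$. So it suffices to prove (27) for $2\le j<k$, assuming (26) at all orders up to $j$. In this case $n\le4$ and $F$ is smooth.

First we check that every term
$$
F^{(l)}(u)\,\nabla^{a_1}u\cdots\nabla^{a_l}u,\qquad l\ge2,\quad a_1\ge\dots\ge a_l\ge1,\quad\textstyle\sum a_i=j+1,
$$
lies in $N$. Since $\nabla^{a_1}u\in L^2_tL^{2^*}_x$, it is enough that the product of the other factors lie in $L^\infty_tL^{n/2}_x$.

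- If $l=2$, then $a_2\le j-1$. So $\nabla^{a_2}u$ and $u^\sharp$ lie in $L^\infty_tL^{2^*}_x$, and (9) applies.
- If $l\ge3$ and $j>n/2$, then $u$ is bounded, and hence so is $F^{(l)}(u)$. Each $\nabla^{a_i}u$ lies in $L^\infty_tH^{l-2}_x\subset L^\infty_tL_x^{(l-1)n/2}$.
- The only remaining case is $(n,j,l)=(4,2,3)$, which we treat directly. The term is $O\big((1+|u|)|\nabla u|^3\big)$, and $|\nabla u|^2\in L^\infty_tL^2_x$. Also $(1+|u|)\nabla u\in L^2_tL^4_x$, because $u\in L^\infty_tL^8_x$ and $\nabla u\in L^2_tW^{1,4}_x\subset L^2_tL^8_x$.

Write $\nabla^jF(u)=F'(u)\nabla^ju+\mathcal R$. We have just shown that $\nabla\mathcal R\in N$ and that $\nabla[F'(u)]\in L^\infty_tL^{n/2}_x$. Together with (13), this gives on each of our intervals
$$
\|d_h\nabla^jF(u)\|_N\le C\mu^p\|d_h\nabla^ju\|_Z+O(|h|).
$$
Apply (5) and absorb the first term, one interval after another. This proves (27), and hence the claim.

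Now write $k=j+\alpha$ with $j$ an integer and $0\le\alpha<1$. Put $\phi(t)=e^{-it\Delta}u(t)$. By (5) and (8),
$$
\|\phi(t')-\phi(t)\|_{\dot H^k}^2\lesssim
\begin{cases}
\|\nabla^jF(u)\|_{N([t,t'])}^2,&\alpha=0,\\[1mm]
\displaystyle\int\|d_h\nabla^jF(u)\|^2_{N([t,t'])}\,\frac{dh}{|h|^{n+2\alpha}},&\alpha>0.
\end{cases}
$$
The right side remains finite when $[t,t']$ is replaced by $\mathbb R$. For $\alpha=0$ this is (26). For $\alpha>0$, use (27) when $|h|\le1$ and (26) when $|h|>1$. By dominated convergence, $\phi$ is continuous in $\dot H^k$ and Cauchy as $t\to\pm\infty$. Hence $u\in C(\mathbb R;\tilde H^k)$, and $u$ scatters in $\tilde H^k$.

Finally, $Z\subset L^r_{t,x}$ for $r=2(n+2)/n$. So (26), (27), (8) and Minkowski's inequality give $\nabla u,|\nabla|^ku\in L^r_{t,x}$. Thus $u$ lies in the solution class of [R3], and by uniqueness it is the solution considered there. This completes the proof of Theorem 1. ∎
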